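\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bkap}{{\boldsymbol\kappa}}
\newcommand{\uempty}{{\boldsymbol\emptyset}}
\newcommand{\ft}{\mathfrak{t}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\title[The generalised Dipper--James--Murphy Conjecture]
{A short proof of the generalised Dipper--James--Murphy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E10}
\keywords{Kleshchev multipartitions, ladder multipartitions, multi-cores, row chains}

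\begin{document}

\begin{abstract}
Let $e\neq1$ be a non-negative integer and let $\bQ\in(\Z/e\Z)^r$. Hu proved that
every Kleshchev multi-core is a strong ladder multipartition, and hence is
$(\bQ,e)$-restricted. We give a short proof of this theorem which uses only the
combinatorics of Young diagrams and does not need the multi-core hypothesis. It
rests on the observation that a multipartition is Kleshchev if and only if its rows
can be read off, from top to bottom, from an increasing chain of extremal
multipartitions. As a consequence, the Kleshchev, $(\bQ,e)$-restricted, ladder and
strong ladder multipartitions coincide for all $e$ and $r$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\geq1$. An $r$-partition, or multipartition, of $n$ is a tuple
$\blam=(\lambda^{(1)},\dots,\lambda^{(r)})$ of partitions whose sizes add up to $n$.
Fix also a non-negative integer $e\neq1$ and $\bQ=(v_1,\dots,v_r)\in(\Z/e\Z)^r$. We
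call $\blam$ a multi-core if none of its components has a hook of length $e$. For
$e=0$ this is no condition.

To these data Ariki and Mathas \cite{AM} attached the set $\mathcal K_r(n)$ of
Kleshchev multipartitions of $n$, and Ariki \cite{A} showed that it labels the simple
modules of a cyclotomic Hecke algebra. The set is defined by a recursion. For $r=2$,
a conjecture of Dipper, James and Murphy \cite{DJM2} identifies it with the set of
$(\bQ,e)$-restricted bipartitions, which is defined by a condition on standard
tableaux. Ariki and Jacon \cite{AJ} proved this conjecture, building on \cite{AKT}.

Hu \cite{H} formulated the conjecture for arbitrary $r$ and introduced ladder and
strong ladder multipartitions. His main result \cite[Proposition 3.10]{H} says that
a Kleshchev multi-core is a strong ladder multipartition, hence
$(\bQ,e)$-restricted, and that it remains a strong ladder multipartition when any
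ladder sequence is deleted. This settles the case $e=0$. His proof converts
partitions into Lakshmibai--Seshadri paths by Kashiwara's dilatation of crystals,
applies Littelmann's criterion \cite[Theorem 10.1]{L} to obtain a chain in the
Bruhat order, and then analyses the parabolic factorisations of a minimal such
chain. Later Hu, Zhou and Wang treated $e=2$ (see the introduction of \cite{J}), and
Jacon \cite{J} proved the conjecture in general. Jacon works with staggered
multipartitions, which are close relatives of strong ladder multipartitions. His
proof goes through FLOTW multipartitions and crystal isomorphisms between Fock
spaces.

The aim of this paper is a simpler proof. We describe Kleshchev multipartitions by
\emph{row chains} (Definition \ref{chain}). A single lemma shows that a row chain can
be adjusted when a suitable node is added or removed. That lemma applies equally to
good nodes and to ladder nodes, so the two recursions generate the same set. This
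gives our main result, Theorem \ref{main}, which is Hu's theorem with the multi-core
hypothesis dropped. Its proof starts from the definitions and quotes no other
result. In particular it needs no path model, Bruhat order, quantum group or crystal
isomorphism. We quote published theorems only for the known opposite implication,
from $(\bQ,e)$-restricted to Kleshchev, and that enters only in Corollary \ref{all}.

Several ingredients come from earlier work. Row chains are modelled on the defining
chains of standard monomial theory \cite{LMS,L}, which were applied to Kleshchev
multipartitions in \cite{AKT} and \cite{H}. The device of reflecting one segment of a
chain also occurs in Hu's proof. Our extremal multipartitions form the Weyl group
orbit of the empty multipartition, which is studied by Jacon and Lecouvey \cite{JL}.
Lemma \ref{restricted} and the order used to prove it are due to Ariki--Jacon and Hu.
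The step which we have not found elsewhere is to index the chain by the rows of the
diagram, and to ask each term to be correct in one row only. Other non-recursive
descriptions of $\mathcal K_r(n)$, more explicit than ours, are given in \cite{AKT}
for $r=2$ and in \cite{AIM} for $e=2$.

Section 2 fixes the notation and introduces row chains. Section 3 recalls the ladder
notions and proves the main result and its consequences.

\section{Preliminaries}

Write $\mathcal P_r(n)$ for the set of $r$-partitions of $n$, and $\uempty$ for the
empty one. We identify $\blam$ with its Young diagram, the set of nodes $(a,b,c)$
with $1\leq b\leq\lambda^{(c)}_a$.

A \textbf{row} is a pair $\rho=(a,c)$ with $a\geq1$ and $1\leq c\leq r$. Its length
in $\blam$ is $\blam_\rho:=\lambda^{(c)}_a$, which may be zero. The row $(a,c)$ is
\textbf{above} $(a',c')$ if $c<c'$, or if $c=c'$ and $a<a'$. This is a total order.
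Nodes are compared by their rows, and $\gamma>\gamma'$ means that $\gamma$ is above
$\gamma'$. We put $\rho^+:=(a+1,c)$ and, if $a>1$, $\rho^-:=(a-1,c)$. We abbreviate
the node $(a,b,c)$ to $(\rho,b)$. The node $(\rho,\blam_\rho)$ is \textbf{removable}
for $\blam$ if $\blam_\rho>\blam_{\rho^+}$. The node $(\rho,\blam_\rho+1)$ is
\textbf{addable} for $\blam$ if $a=1$ or $\blam_{\rho^-}>\blam_\rho$.

The \textbf{residue} of $(a,b,c)$ is $b-a+v_c\in\Z/e\Z$, and a node of residue $i$ is
an $i$-node. Since $e\neq1$, nodes which share an edge have different residues. In
particular, a row contains at most one addable or removable $i$-node of $\blam$. List
these nodes from the bottom up, writing $A$ for addable and $R$ for removable. The
resulting word is the \textbf{$i$-signature} of $\blam$. Adding or removing an
$i$-node switches its own letter and leaves the rest of the $i$-signature unchanged.

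\begin{dfn} {\rm(\cite{AM})}
Cancel factors $AR$ from the $i$-signature of $\blam$ until none is left. The last
surviving $R$, if there is one, is the {\bf good} $i$-node of $\blam$. We call $\blam$
{\bf Kleshchev} if $\blam=\uempty$, or if $\blam-\{\gamma\}$ is Kleshchev for some good
node $\gamma$. The Kleshchev elements of $\mathcal P_r(n)$ form the set
$\mathcal K_r(n)$.
\end{dfn}

For $\blam,\bmu\in\mathcal P_r(n)$, the dominance relation $\bmu\unlhd\blam$ means
that, for every row $\rho$, $\bmu$ has at most as many nodes above $\rho$ as $\blam$
has. A \textbf{standard tableau} of shape $\blam$ numbers the nodes of $\blam$ by
$1,\dots,n$, increasingly along the rows and columns of each component. Its
\textbf{residue sequence} lists the residues of the nodes in this order.

\begin{dfn} {\rm(\cite{DJM2,H})}
We call $\blam$ {\bf $(\bQ,e)$-restricted} if it has a standard tableau whose residue
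sequence belongs to no standard tableau of a shape $\bmu\lhd\blam$.
\end{dfn}

The generalised Dipper--James--Murphy conjecture states that $\blam$ is Kleshchev if
and only if it is $(\bQ,e)$-restricted. We recall why the ``if'' part holds
(cf.\ \cite{DJM2} and \cite[Corollary 2.8]{H}). It plays no part in Theorem
\ref{main}.

\begin{lem}\label{if}
Every $(\bQ,e)$-restricted multipartition is Kleshchev.
\end{lem}

\begin{proof}
Let $q\in\mathbb C^\times$ have order $e$, or infinite order if $e=0$. The Specht
modules $S^\blam$ of the cyclotomic Hecke algebra
$\HH_{r,n}(q;q^{v_1},\dots,q^{v_r})$ have quotients $D^\blam$, and the following facts
are known.
\begin{enumerate}
\item Each composition factor of $S^\blam$ is some $D^\bmu\neq0$ with
$\bmu\unlhd\blam$ \cite[\S3]{DJM}.
\item The joint eigenvalues of the Jucys--Murphy elements on $S^\blam$ are the tuples
$(q^{i_1},\dots,q^{i_n})$, where $(i_1,\dots,i_n)$ is the residue sequence of a
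standard tableau of shape $\blam$ \cite[Proposition 3.7]{JM}.
\item $D^\blam\neq0$ if and only if $\blam$ is Kleshchev \cite[Theorem 4.2]{A}.
\end{enumerate}
Take a tableau which shows that $\blam$ is $(\bQ,e)$-restricted. Its joint eigenvalue
occurs in a composition factor $D^\bmu$ of $S^\blam$, and therefore in $S^\bmu$. By
(1) and (2) we get $\bmu=\blam$, and (3) applies.
\end{proof}

We now introduce our tool. Let $F_i\bkap$ be the multipartition obtained from $\bkap$
by adding all its addable $i$-nodes, and $E_i\bkap$ the one obtained by removing all
its removable $i$-nodes. Suppose that $\bkap\subseteq\bkap'$. An addable node of
$\bkap$ either lies in $\bkap'$ or is addable for $\bkap'$. A node of $\bkap$ which is
removable for $\bkap'$ is removable for $\bkap$. Hence
\begin{equation}\label{mono}
\bkap\subseteq\bkap'\quad\Longrightarrow\quad
F_i\bkap\subseteq F_i\bkap'\ \text{ and }\ E_i\bkap\subseteq E_i\bkap'.
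\end{equation}
A multipartition is \textbf{extremal} if it can be reached from $\uempty$ by the
operators $E_i$ and $F_i$, $i\in\Z/e\Z$. We need only one standard property of these
multipartitions.

\begin{lem}\label{extremal}
An extremal multipartition never has both an addable $i$-node and a removable
$i$-node.
\end{lem}

\begin{proof}
Lift each $v_c$ to an integer and put
$B_c(\bkap):=\{\kappa^{(c)}_a-a+1+v_c\mid a\geq1\}$. The addable (resp.\ removable)
$i$-nodes of $\kappa^{(c)}$ correspond to the integers $p\equiv i\pmod e$ for which
$B_c(\bkap)$ contains $p$ but not $p+1$ (resp.\ $p+1$ but not $p$). Adding or removing
the node exchanges $p$ and $p+1$.

Suppose that some function $f\colon\Z\to\Z$ satisfies
$$
f(p+e)=f(p)+e\ \text{ for all }p,\qquad
B_c(\bkap)=\{p\mid f(p)\leq v_c\}\ \text{ for all }c.
$$
Then $f(p+1)-f(p)$ has the same value for all $p\equiv i$. This value is positive if
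$\bkap$ has an addable $i$-node and negative if $\bkap$ has a removable one, so
$\bkap$ does not have both. It follows that each of $E_i\bkap$ and $F_i\bkap$ either
equals $\bkap$ or has the sets $s_iB_c(\bkap)$, where $s_i$ exchanges $p$ and $p+1$
for all $p\equiv i$. So each of them admits such a function too, namely $f$ or
$f\circ s_i$. Since $\uempty$ admits the identity function, the lemma follows.
\end{proof}

\begin{dfn}\label{chain}
A {\bf row chain} for $\blam$ is a family $(\bkap^\rho)$ of extremal multipartitions,
indexed by all the rows, such that
\begin{enumerate}
\item[(C1)] $\bkap^\rho\subseteq\bkap^\sigma$ whenever $\rho$ is above $\sigma$;
\item[(C2)] $\bkap^\rho_\rho=\blam_\rho$ for every row $\rho$.
\end{enumerate}
\end{dfn}

For instance, the constant family $\bkap^\rho=\uempty$ is a row chain for $\uempty$.

\begin{example}
Take $e=3$, $\bQ=(2,1,0)$ and $\blam=((1),(2,1),(3,1))$, as in
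\cite[Example 3.3]{H}. Applying $F_2F_1$, then $F_0$, then $F_2F_1$ to $\uempty$ gives
$$
\bigl((1),(2),\emptyset\bigr)\subset\bigl((2),(3,1),(1)\bigr)\subset
\bigl((4,2),(5,3,1),(3,1)\bigr).
$$
Use the first term for all rows down to the first row of $\lambda^{(2)}$, the second
for the other rows of $\lambda^{(2)}$, and the third for the rows of $\lambda^{(3)}$.
This is a row chain for $\blam$.
\end{example}

Let $(\bkap^\rho)$ be a row chain for $\blam$. Comparing $\bkap^\rho$ with
$\bkap^\sigma$ in the row $\sigma$ gives
\begin{equation}\label{compare}
\bkap^\rho_\sigma\geq\blam_\sigma\ \text{ for $\sigma$ above $\rho$},\qquad
\bkap^\rho_\sigma\leq\blam_\sigma\ \text{ for $\sigma$ below $\rho$}.
\end{equation}
The cases $\sigma=\rho^-$ and $\sigma=\rho^+$, together with (C2), give the following.

\begin{lem}\label{corner}
If a node in the row $\rho$ is addable (resp.\ removable) for $\blam$, then it is
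addable (resp.\ removable) for $\bkap^\rho$.\qed
\end{lem}

\section{The multi-core case and the general case}

In this section we prove the ``only if'' part of the conjecture, in the stronger form
considered by Hu. We begin with his definitions, phrased in terms of signatures.

\begin{dfn} {\rm(\cite{H})}
Suppose that the $i$-signature of $\blam$ begins with $R$. The nodes
$\gamma_1>\dots>\gamma_a$ of its maximal initial run of $R$'s form the {\bf ladder
$i$-sequence} of $\blam$. They are the removable $i$-nodes with no addable $i$-node
below them. The highest one, $\gamma_1$, is the {\bf ladder $i$-node}.

We call $\blam$ a {\bf ladder multipartition} if it can be reduced to $\uempty$ by
repeatedly deleting a ladder node, and a {\bf strong ladder multipartition} if it can
be reduced to $\uempty$ by repeatedly deleting a whole ladder sequence.
\end{dfn}

\begin{lem}\label{start}
If $\blam\neq\uempty$ has a row chain, then its $i$-signature begins with $R$ for
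some $i$.
\end{lem}

\begin{proof}
Let $\rho$ be the lowest non-empty row of $\blam$. Its last node $\gamma$ is
removable, say of residue $i$. By (C2) and \eqref{compare}, $\bkap^\rho$ agrees with
$\blam$ in the row $\rho$ and in all lower rows. So $\gamma$ is removable for
$\bkap^\rho$, and any addable $i$-node of $\blam$ below $\gamma$ is addable for
$\bkap^\rho$. By Lemma \ref{extremal} there is no such node.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{move}
Suppose that $\blam$ has a row chain, and let $\gamma$ be a node in its $i$-signature.
\begin{enumerate}
\item If $\gamma$ is addable and is not immediately preceded by an $A$, then
$\blam\cup\{\gamma\}$ has a row chain.
\item If $\gamma$ is removable and is not immediately followed by an $R$, then
$\blam-\{\gamma\}$ has a row chain.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\bkap^\sigma)$ be a row chain for $\blam$ and let $\rho$ be the row of $\gamma$.

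(1) By Lemmas \ref{corner} and \ref{extremal}, $\bkap^\rho$ has no removable $i$-node.
Let $I$ be the largest interval of rows with top row $\rho$ such that no
$\bkap^\sigma$ with $\sigma\in I$ has a removable $i$-node. By Lemma \ref{corner},
$\blam$ has no removable $i$-node in $I$. So, by hypothesis, $\gamma$ is its only
addable $i$-node in $I$. Put
$$
\bnu^\sigma:=\begin{cases}F_i\bkap^\sigma,&\text{if $\sigma\in I$;}\\
\bkap^\sigma,&\text{otherwise.}\end{cases}
$$
This family satisfies (C1). By \eqref{mono}, it is enough to compare a row
$\sigma\in I$ with a row $\tau$ below $I$. As $I$ is maximal, there is a row $\pi$
below $I$, equal to or above $\tau$, such that $\bkap^\pi$ has a removable $i$-node.
Then $F_i\bkap^\sigma\subseteq F_i\bkap^\pi=\bkap^\pi\subseteq\bkap^\tau$ by
\eqref{mono} and Lemma \ref{extremal}.

Condition (C2) for $\blam\cup\{\gamma\}$ holds at $\rho$ and outside $I$. Suppose that
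it fails at $\sigma\in I-\{\rho\}$, and put $b:=\blam_\sigma$. Then $(\sigma,b+1)$ is
an $i$-node which is addable for $\bkap^\sigma$ but not for $\blam$. Hence the row
$\tau:=\sigma^-$ exists, it lies in $I$, and $\bkap^\tau_\tau=\blam_\tau=b$. We also
have $\bkap^\tau_\sigma=b$. This is clear if $b=0$, and otherwise it holds because the
$i$-node $(\tau,b)$ is not removable for $\bkap^\tau$. Since $(\tau,b+1)$ has residue
$i+1$, it follows that $\tau\neq\rho$ and
$$\bnu^\tau_\tau=\bnu^\tau_\sigma=b.$$
Thus (C2) holds at $\tau$, and $\bnu^\tau$ has the required length in the row $\sigma$
as well. Replace $\bnu^\sigma$ by its neighbour $\bnu^{\sigma^-}$ at every $\sigma$
where (C2) fails. This preserves (C1) and gives a row chain for $\blam\cup\{\gamma\}$.

(2) This is the mirror image of (1). Let $I$ be the largest interval with bottom row
$\rho$ such that no $\bkap^\sigma$ with $\sigma\in I$ has an addable $i$-node. As
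before, $\gamma$ is the only removable $i$-node of $\blam$ in $I$. Put
$\bnu^\sigma:=E_i\bkap^\sigma$ for $\sigma\in I$, and $\bnu^\sigma:=\bkap^\sigma$
otherwise. For $\tau$ above $I$ there is a row $\pi$ above $I$, equal to or below
$\tau$, such that $\bkap^\pi$ has an addable $i$-node. Then
$\bkap^\tau\subseteq\bkap^\pi=E_i\bkap^\pi\subseteq E_i\bkap^\sigma$ for all
$\sigma\in I$, which gives (C1).

Suppose that (C2) for $\blam-\{\gamma\}$ fails at $\sigma$, and put
$b:=\blam_\sigma$. Then $\sigma\in I-\{\rho\}$, and $(\sigma,b)$ is an $i$-node which
is removable for $\bkap^\sigma$ but not for $\blam$. So $\tau:=\sigma^+$ lies in $I$
and $\bkap^\tau_\tau=\blam_\tau=b$. The $i$-node $(\tau,b+1)$ is not addable for
$\bkap^\tau$, whence $\bkap^\tau_\sigma=b$. Since $(\tau,b)$ has residue $i-1$, we get
$\tau\neq\rho$ and $\bnu^\tau_\tau=\bnu^\tau_\sigma=b$. Replacing $\bnu^\sigma$ by
$\bnu^{\sigma^+}$ at every such $\sigma$ gives a row chain for $\blam-\{\gamma\}$.
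\end{proof}

The link with tableaux is \cite[Lemma 3.7]{H}, which extends
\cite[Proposition 4.2]{AJ}. We include a direct proof.

\begin{lem}\label{restricted}
Every strong ladder multipartition is $(\bQ,e)$-restricted.
\end{lem}

\begin{proof}
Write $\bmu\preceq\blam$ if $\bmu=\blam$, or if $\bmu$ is shorter than $\blam$ in the
lowest row where they differ. If $\bmu\lhd\blam$, then $\bmu$ is longer in that row.
So it suffices to find, for each strong ladder multipartition $\blam$, a standard
tableau $\ft$ of shape $\blam$ such that every standard tableau with the same residue
sequence has shape $\bmu\preceq\blam$.

We use induction, the case $\blam=\uempty$ being trivial. Let $L$ be a ladder
$i$-sequence such that $\blam':=\blam-L$ is a strong ladder multipartition. Extend the
tableau for $\blam'$ to $\ft$ by numbering the nodes of $L$ last. If $\bmu$ has a
standard tableau with the residue sequence of $\ft$, then $\bmu=\bmu'\sqcup M$, where
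$\bmu'\preceq\blam'$ and $M$ consists of $|L|$ nodes of residue $i$. No two nodes of
$M$ share an edge, so they are all addable for $\bmu'$ and removable for $\bmu$.

If $L$ and $M$ meet the same rows, then
$\bmu_\sigma-\blam_\sigma=\bmu'_\sigma-\blam'_\sigma$ for all $\sigma$, and we are
done. Otherwise let $\rho$ be the lowest row met by just one of them. The same
identity holds below $\rho$, so we are also done if $\bmu'$ and $\blam'$ differ below
$\rho$. Assume that they do not. Then $\bmu$ and $\blam$ agree below $\rho$, and
$\bmu'_\rho\leq\blam'_\rho$. It remains to show that $\bmu_\rho<\blam_\rho$.

This is clear if $L$ meets $\rho$. Suppose instead that $M$ has a node $\delta$ in the
row $\rho$, so that $\bmu_\rho\leq\blam_\rho+1$. As $|L|=|M|$, some node of $L$ lies
above $\rho$. Since $L$ is a ladder sequence which misses $\rho$, the $i$-node
$\delta$ is neither addable nor removable for $\blam$. If $\bmu_\rho=\blam_\rho$, then
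$\delta$ would be removable for $\blam$, because $\bmu_{\rho^+}=\blam_{\rho^+}$. If
$\bmu_\rho=\blam_\rho+1$, then $\bmu'$ and $\blam'$ agree in the row $\rho$ too. In
that case either $\rho$ is the first row of its component, or $\bmu'\preceq\blam'$
gives
$$\blam_{\rho^-}\geq\blam'_{\rho^-}\geq\bmu'_{\rho^-}>\bmu'_\rho=\blam_\rho,$$
and so $\delta$ would be addable for $\blam$. Hence $\bmu_\rho<\blam_\rho$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For any $\blam\in\mathcal P_r(n)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\blam$ has a row chain;
\item[(b)] $\blam$ is Kleshchev;
\item[(c)] $\blam$ is a ladder multipartition;
\item[(d)] $\blam$ is a strong ladder multipartition.
\end{enumerate}
Suppose that they hold. Then $\blam$ is $(\bQ,e)$-restricted. Moreover, for every
ladder sequence $\gamma_1>\dots>\gamma_a$ of $\blam$ and every $1\leq k\leq a$, the
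multipartition $\blam-\{\gamma_1,\dots,\gamma_k\}$ satisfies {\rm(a)--(d)} as well.
\end{thm}

\begin{proof}
Let $\gamma$ be a good $i$-node or a ladder $i$-node of $\blam$. In the $i$-signature,
$\gamma$ is neither immediately preceded by an $A$ nor immediately followed by an $R$.
For a ladder node this holds by definition. For a good node, such an $A$ would cancel
$\gamma$, and such an $R$ would be a later survivor. Applying Lemma \ref{move}(1) to
$\blam-\{\gamma\}$ and Lemma \ref{move}(2) to $\blam$, we get
\begin{equation}\label{step}
\blam\text{ has a row chain}\quad\Longleftrightarrow\quad
\blam-\{\gamma\}\text{ has a row chain}.
\end{equation}
In a ladder sequence, $\gamma_k$ is the ladder node of
$\blam-\{\gamma_1,\dots,\gamma_{k-1}\}$. So \eqref{step} also holds with
$\{\gamma_1,\dots,\gamma_k\}$ in place of $\{\gamma\}$.

Since $\uempty$ has a row chain, each of (b), (c) and (d) now implies (a). Conversely,
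let $\blam\neq\uempty$ satisfy (a). By Lemma \ref{start}, some $i$-signature of
$\blam$ begins with $R$. Hence $\blam$ has a good node, a ladder node and a ladder
sequence. Deleting any one of the three preserves (a), so (b), (c) and (d) follow by
induction on $n$. The last two assertions follow from Lemma \ref{restricted} and from
\eqref{step}.
\end{proof}

Taking $\blam$ to be a multi-core, with $k=a$ and $k=1$, we recover Hu's theorem.

\begin{cor} {\rm(\cite[Proposition 3.10, Corollary 3.14]{H})}
Let $\blam\in\mathcal K_r(n)$ be a multi-core. Then $\blam$ is a strong ladder
multipartition and is $(\bQ,e)$-restricted. Deleting any ladder sequence or any ladder
node from $\blam$ leaves a strong ladder multipartition, which is Kleshchev.
\end{cor}

Finally, we combine Theorem \ref{main} with Lemma \ref{if}.

\begin{cor}\label{all}
For all $e$, $r$ and $\bQ$, the Kleshchev, the $(\bQ,e)$-restricted, the ladder and the
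strong ladder $r$-partitions of $n$ form the same set.
\end{cor}

For $e=0$ this is the consequence which Hu drew from his theorem. For $e>1$ it is the
statement conjectured in Section 3 of \cite{H}, and the equality of the first two sets
is Jacon's theorem \cite{J}.

\end{document}
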